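# Linear-size spanners that survive every convex fault, and tight bounds for local spanners

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every set of $n$ points in the plane has a $(1+\varepsilon)$-spanner with $O(n\varepsilon^{-1}\log^3(2/\varepsilon))$ edges that tolerates the failure of an arbitrary convex region. This removes the factor $\log n$ from the 2007 bound of Abam, de Berg, Farshi and Gudmundsson. Up to the factor $\log^3(2/\varepsilon)$, it matches the lower bound for spanners with no fault tolerance. We also determine, for every convex body and every fixed stretch, the worst-case size of local spanners for its homothets. It is linear for planar polygons, with a coefficient that we determine up to a constant factor, and quadratic for every other body in dimension at least two.

## 1. Introduction

Let $P$ be a set of $n\ge2$ points. We do not assume general position. Graphs on $P$ have straight edges, weighted by length. A graph is a *$t$-spanner* if any two vertices $p,q$ are joined by a path of length at most $t|pq|$. We write $G[R]$ for the subgraph induced on $P\cap R$.

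**Convex faults.** Let $G\ominus F$ be the graph left after deleting all vertices and edges that meet a region $F$. Let $K_P$ be the complete graph. A graph $G$ is a *convex-fault-tolerant $t$-spanner* if, for every convex $F$, distances in $G\ominus F$ are at most $t$ times those in $K_P\ominus F$.

Abam, de Berg, Farshi and Gudmundsson [1] constructed such $(1+\varepsilon)$-spanners in the plane with $O(\varepsilon^{-2}n\log n)$ edges. They obtained linear size for special point sets, and when Steiner points are allowed. Whether linear size is possible in general has, to our knowledge, remained open. We show that it is.

**Theorem 1.** *For every $\varepsilon\in(0,1]$, every set of $n$ points in the plane has a convex-fault-tolerant $(1+\varepsilon)$-spanner, without Steiner points, with*
$$O\!\left(\frac n\varepsilon\log^3\frac2\varepsilon\right)$$
*edges. It can be constructed deterministically in time $(2/\varepsilon)^{O(1)}n\log n$.*

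Even without faults, $\Omega(n/\varepsilon)$ edges can be necessary when $\varepsilon=\Omega(1/n)$, as shown by Le and Solomon [11].

**Local spanners.** Let $C$ be a convex body, that is, a compact convex set with nonempty interior. Its *homothets* are the sets $z+\lambda C$ with $\lambda>0$. A graph $G$ is a *$C$-local $t$-spanner* if $G[R]$ is a $t$-spanner for every homothet $R$. Let $E_C(n,t)$ be the number of edges needed in the worst case over $n$-point sets.

Abam and Borouny [2] introduced local spanners and obtained $O_\varepsilon(n\log^6n)$ edges for squares. Ashur and Har-Peled [3] obtained $O(\varepsilon^{-2}n\log\Phi)$ edges for every planar body, where $\Phi$ is the spread of $P$. They proved that $\Omega(n\log\Phi)$ edges can be necessary for disks and for sufficiently thin triangles. They asked when this "curse of the spread" can be avoided, and avoided it for fat triangles and for a class of polygons containing the regular ones.

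We answer this question for all convex bodies. For a convex polygon $C$, let $\sigma(C)$ be the least distance between a vertex and an edge not incident with it, and put
$$\Delta(C)=\operatorname{diam}(C)/\sigma(C).$$
For every other planar convex body put $\Delta(C)=\infty$.

**Theorem 2.** *For every fixed $t>1$ and every planar convex body $C$,*
$$E_C(n,t)=\Theta\big(n\cdot\min\{n,\ \log(2\Delta(C))\}\big),$$
*with constants depending only on $t$. For polygons and $\varepsilon\in(0,1]$, we have $E_C(n,1+\varepsilon)=O(\varepsilon^{-2}n\log(2\Delta(C)/\varepsilon))$.*

**Theorem 3.** *Let $d\ge3$ and $t\geq1$. Every convex body $C\subset\mathbb R^d$ has $E_C(n,t)\ge\lfloor n^2/4\rfloor$. The same lower bound holds for convex-fault-tolerant $t$-spanners in $\mathbb R^d$.*

For fixed $\varepsilon$, the planar results compare as follows.

| Regions | Previous bound | This paper |
|---|---|---|
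| Convex faults | $O(n\log n)$ [1] | $\Theta(n)$ |
| Squares | $O(n\log n)$ [3] | $\Theta(n)$ |
| Regular $k$-gons | $O(k^4n\log n)$ [3] | $\Theta(n\min\{n,\log k\})$ |
| Triangles with least angle $\alpha$ | $O(n/\alpha)$ [3] | $\Theta(n\min\{n,\log(2/\alpha)\})$ |
| Any fixed convex polygon | $O(n\log\Phi)$ [3] | $\Theta(n)$ |
| Any other convex body | quadratic for disks [3] | $\Theta(n^2)$ |

**Method.** As in [1, 3], we connect well-separated clusters so that every region meeting both contains a connecting edge. The earlier analyses pay for the sizes of the clusters, which costs a logarithm. We pay only for points that are extreme in their own cluster but cease to be extreme when the two clusters are merged. In a nested hierarchy, each point can do this at only a few scales. This gives linear size. A Fourier estimate then shows that only about $n/\varepsilon$ cluster pairs need to be connected at all.

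## 2. Cells and amortization

Fix $\varepsilon\in(0,1]$. Let $N\ge128$ be the least power of two that is at least $100/\varepsilon$, and let $m=\log_2(8N)$.

We use three shifted grids, as in Chan [4]. For $j\in\{0,1,2\}$ and $i\in\mathbb Z$, level $i$ of grid $j$ consists of the squares $[x,x+2^i)\times[y,y+2^i)$ with
$$x,y\in2^i\big(\mathbb Z+(-1)^ij/3\big).$$
The levels of one grid are nested, since $-2j/3\equiv j/3\pmod1$. If $\|p-q\|_\infty<2^i/3$, then at level $i$ at most one grid separates $p,q$ in each coordinate. So $p,q$ share a level-$i$ square of some grid.

A *cell* is a nonempty intersection of $P$ with a square, labelled by its grid and level. Its *corner* is the lower left corner of the square. For a cell $S$, let $S^{(\ell)}$ be the cell containing it $\ell$ levels higher in the same grid. We call $S^{(m)}$ the *block* of $S$.

A *cell pair* consists of two level-$i$ cells with the same block whose corners have $\ell_\infty$-distance at least $N2^i$. Each cell belongs to at most $64N^2$ cell pairs.

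Any distinct $p,q\in P$ lie in opposite cells of some cell pair. Indeed, choose $i$ with
$$(N+1)2^i\le\|p-q\|_\infty<(N+1)2^{i+1}.$$
The right side is at most $2^{i+m}/3$, so some grid has a level-$(i+m)$ square containing both points. Their level-$i$ cells in this grid form a cell pair.

When discussing one cell pair $\{A,B\}$, we scale so that $2^i=1$. Then both cells have diameter at most $\sqrt2$, and
$$N-1\le|pq|\le12N\qquad(p\in A,\ q\in B).$$

For a family $\mathcal H$ of regions, call $p\in S$ *$\mathcal H$-extreme in $S$* if $H\cap S=\{p\}$ for some $H\in\mathcal H$.

**Lemma 4 (amortization).** *Fix a grid, a family $\mathcal H$, and an integer $\ell\ge1$. Over all levels:*

(a) *at most $2\ell n$ cells $S$ are proper subsets of $S^{(\ell)}$;*

(b) *there are at most $\ell n$ choices of $(p,S)$ with $p$ being $\mathcal H$-extreme in $S$ but not in $S^{(\ell)}$.*

*Proof.* (a) The cells form a laminar family, so they give fewer than $2n$ distinct subsets of $P$. The levels at which a given subset is a cell form an interval, and only its top $\ell$ levels can be counted.

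(b) If $p$ is extreme in its cell at some level, it is extreme in its cell at all lower levels. Again only the top $\ell$ such levels can be counted. ∎

The next lemma is the usual spanner induction.

**Lemma 5.** *Suppose that for all distinct $p,q\in P\cap R$, the graph $G[R]$ contains one of the following:*

(J1) *an edge between $A$ and $B$, for some cell pair with $p\in A$ and $q\in B$;*

(J2) *after possibly exchanging $p$ and $q$, an edge $pr$ with $|pr|\le|pq|$ and $\angle rpq\le50/N$.*

*Then $G[R]$ is a $(1+\varepsilon)$-spanner.*

*Proof.* Induct on the rank of the distance $|pq|$. In case (J1), let the edge be $ab$, and apply induction to $p,a$ and to $b,q$. The resulting path has length at most
$$2\sqrt2+(|pq|+2\sqrt2)+2\sqrt2\le(1+\varepsilon)|pq|.$$
In case (J2) the angle is at most $\varepsilon/2$. Rotating $r$ about $p$ onto the segment $pq$ shows that $|rq|\le|pq|-(1-\varepsilon/2)|pr|$. Apply induction to $r,q$, and use $(1+\varepsilon)(1-\varepsilon/2)\ge1$. ∎

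## 3. Convex faults: linear size

In Sections 3 and 4, halfplanes are closed and "extreme" refers to the family of all halfplanes. A halfplane, or its slope, is *generic* if its boundary is parallel neither to an axis nor to a line through two points of $P$. Every halfplane has the same intersection with $P$ as some generic one. The following reduction is from [1].

**Lemma 6.** *If $G[H]$ is a $t$-spanner for every generic halfplane $H$, then $G$ is a convex-fault-tolerant $t$-spanner.*

*Proof.* Let $F$ be convex. Choose a point of $F$ on each vertex and edge of $K_P$ that meets $F$, and let $F'\subseteq F$ be the convex hull of these finitely many points. An edge $pq$ of $K_P\ominus F$ lies in a halfplane $H$ disjoint from $F'$. All of $G[H]$ survives the fault, and it contains a path from $p$ to $q$ of length at most $t|pq|$. Apply this to each edge of a shortest path in $K_P\ominus F$. ∎

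**Coordinates for a cell pair.** Exchange the axes and the names of the cells if necessary, so that the corners $\alpha$ of $A$ and $\beta$ of $B$ satisfy $x_\beta-x_\alpha\ge|y_\beta-y_\alpha|$. Thus $N\le x_\beta-x_\alpha<8N$. Slopes refer to these coordinates.

**Lemma 7 (bridges).** *For every cell pair $\{A,B\}$ and interval $J\subseteq\mathbb R$ there is a set of edges between $A$ and $B$, called the $J$-bridge, with these properties.*

(a) *Every generic halfplane with slope in $J$ that meets both cells contains one of the edges.*

(b) *All but at most eight edges can be charged to an endpoint, with at most two charges per point. A charged point is extreme in its cell but not in its block. Moreover, every halfplane that meets its cell in exactly that point has slope in $J$.*

*Proof.* We treat upper halfplanes $\{y-sx\ge c\}$, leaving at most four edges uncharged. Lower halfplanes are symmetric.

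Translate so that $x<0$ on $A$ and $x>0$ on $B$. Put
$$h_S(s)=\max_{(x,y)\in S}(y-sx).$$
The functions $h_A,h_B$ are piecewise linear with finitely many pieces. The first is strictly increasing and the second is strictly decreasing, so they agree at a unique $s_0$. Let $a_0\in A$ and $b_0\in B$ attain the maxima at $s_0$. For generic $s$, let $a(s)$ and $b(s)$ be the unique maximizers. For generic $s\in J$, take the edge
$$a(s)\,b_0\quad\text{if }s<s_0,\qquad\qquad a_0\,b(s)\quad\text{if }s>s_0.$$
The value $s_0$ is the slope of $a_0b_0$, so it is not generic.

Suppose that $s<s_0$ and that $\{y-sx\ge c\}$ meets $A$. Whether or not $s$ is generic, this halfplane contains $b_0$, because
$$c\le h_A(s)<h_A(s_0)=y_{b_0}-s_0x_{b_0}<y_{b_0}-sx_{b_0}.\tag{1}$$
If $s$ is generic, it also contains $a(s)$. The case $s>s_0$ is symmetric. This proves (a).

The points $a(s)$ that we used are consecutive vertices of the upper hull of $A$. For each such point $a$ other than the first and last, charge the edge $ab_0$ to $a$. Both hull edges at $a$ are upper hull edges with slopes in $J\cap(-\infty,s_0)$. Hence any halfplane meeting $A$ exactly in $a$ is an upper halfplane with slope in that interval. By (1) it contains $b_0$, so $a$ is not extreme in the block. Treat the points $b(s)$ symmetrically. ∎

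This already gives linear size. Take the $\mathbb R$-bridge of every cell pair. By Lemmas 5 and 6, the union is a convex-fault-tolerant $(1+\varepsilon)$-spanner. Lemma 4(a) bounds the number of cell pairs by $O(N^2mn)$, and Lemma 4(b) gives the same bound on the number of charges.

## 4. Convex faults: the dependence on $\varepsilon$

### 4.1 Construction and stretch

Fix a cell pair, in the coordinates above. Let $L$ be the affine function whose graph passes through $\alpha$ and $\beta$, and let $s_L\in[-1,1]$ be its slope. Let $X$ be the set of corners of all cells that have the same block as $A$ and $B$. With the origin at the corner of the block, $X\subseteq\{0,\dots,8N-1\}^2$.

The *upper and lower strips* of the pair are
$$\{(x,y):\ x_\alpha+20\le x\le x_\beta-20,\quad 5\le\pm(y-L(x))\le9\}.$$
Call the pair *exposed* if at least one of its strips contains no point of $X$.

Our graph $G$ is the union of two edge sets.

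1. The Yao graph [13]. Partition the directions into $O(N)$ cones of angle at most $\theta=1/(100N)$. Join each point to a nearest other point in each cone around it.
2. The $J$-bridge of each exposed cell pair, where $J=[s_L-10/N,\ s_L+10/N]$.

**Lemma 8.** *For every generic halfplane $H$, the graph $G[H]$ is a $(1+\varepsilon)$-spanner.*

*Proof.* Let $p,q\in P\cap H$ be distinct, and choose a cell pair with $p\in A$ and $q\in B$. We verify the hypothesis of Lemma 5. Assume $H=\{y-sx\ge c\}$; for a lower halfplane, use the lower strip instead.

Passing from the corner of a cell to a point of that cell changes $y-L(x)$ by at most $2$. So the segment $pq$ stays within vertical distance $2$ of the graph of $L$. Its slope differs from $s_L$ by at most $4/(N-1)<5/N$.

*Case 1: the pair is exposed and $s\in J$.* The bridge gives (J1).

*Case 2: $s\notin J$.* Name the points so that $y-sx$ is larger at $q$ than at $p$. All directions of the Yao cone at $p$ containing $q$ have slopes within $6/N$ of $s_L$. None is parallel to $\partial H$, so $y-sx$ increases along all of them. Hence the cone lies in $H$, and its Yao edge gives (J2).

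*Case 3: the pair is not exposed.* Take $z\in P$ in a cell whose corner lies in the upper strip. Then $z$ is vertically above a point $z_0$ of the segment $pq$, with $1\le|zz_0|\le13$. The point $z_0$ is at distance at least $19$ from both $p$ and $q$. Name the points so that $|pz_0|\ge|pq|/2$. Then
$$|pz|\le|pq|-19+13<|pq|,\qquad\angle zpq\le\arcsin\frac{26}{N-1}\le\frac{30}N.$$
Let $pr$ be the Yao edge in the cone at $p$ containing $z$. It satisfies $|pr|\le|pz|$ and $\angle rpq\le31/N$. To obtain (J2), it remains to show that $r\in H$.

Let $z'$ be the point on the ray $pr$ with $|pz'|=|pz|$. Then $|zz'|\le12N\theta<1/4$. Since $pq$ has slope at most $2$ in absolute value, $z'$ is still vertically above the segment $pq$. Thus $z'\in H$. As $r$ lies on the segment $pz'$, also $r\in H$. ∎

### 4.2 Few pairs are exposed

If many exposed pairs lie along one line, the density of $X$ drops sharply just beside that line. An $L^2$ estimate limits how often this can happen. The argument is in the spirit of the high–low method of Guth, Solomon and Wang [7].

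**Lemma 9.** *A block with corner set $X$ has $O(Nm^2|X|)$ exposed pairs.*

*Proof.* The statement concerns only the lattice set $X$. By symmetry it suffices to count pairs that need no exchange of axes and whose upper strip is empty.

Let $\varphi=\mathbf 1_{[-1,1]}-\mathbf 1_{[6,8]}$ and $U=[-2,2]\times\mathbb R$. For an interval $I\subseteq\{0,\dots,8N-1\}$ of columns, let $X_I$ be the part of $X$ in those columns. For $(s,c)\in U$ define
$$g_I(s,c)=\sum_{(x,y)\in X_I}\varphi(y-sx-c),\qquad g^*(s,c)=\max_I|g_I(s,c)|.$$

*Step 1: $\int_Ug_I^2=O(|X_I|)$.* Put $f_x(z)=\sum_{y:(x,y)\in X}\varphi(y-z)$, so that $g_I(s,c)=\sum_{x\in I}f_x(c+sx)$.

Since $\int\varphi=0$, the function $\varphi$ has a primitive supported in $[-1,8]$. Hence $f_x$ has a compactly supported primitive $\Psi_x$. The values $y$ in a column are distinct integers. So both $f_x$ and $\Psi_x$ are bounded by an absolute constant, and they vanish outside a set of measure $9|X_{\{x\}}|$. Therefore
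$$\|f_x\|_2^2+\|\Psi_x\|_2^2=O(|X_{\{x\}}|).$$

Plancherel's theorem in the variable $c$ gives
$$\int_Ug_I^2=\int_{\mathbb R}\int_{-2}^2\Big|\sum_{x\in I}\widehat f_x(\xi)\,e^{2\pi\mathrm i\xi sx}\Big|^2ds\,d\xi .$$
For $\xi\ne0$, the inner sum has period $1/|\xi|$ in $s$. Its mean square over a period is $\sum_x|\widehat f_x(\xi)|^2$. The interval $[-2,2]$ is covered by full periods of total length at most $4+1/|\xi|\le5+\xi^{-2}$. Using $\widehat f_x=2\pi\mathrm i\xi\,\widehat\Psi_x$, we obtain
$$\int_Ug_I^2\le\sum_{x\in I}\big(5\|f_x\|_2^2+4\pi^2\|\Psi_x\|_2^2\big)=O(|X_I|).$$

*Step 2: $\int_U(g^*)^2=O(m^2|X|)$.* We use the Rademacher–Menshov argument. Every interval of columns is a disjoint union of at most $2m$ dyadic intervals. By Cauchy–Schwarz,
$$(g^*)^2\le2m\sum_{I\text{ dyadic}}g_I^2.$$
Each column lies in $m+1$ dyadic intervals, so Step 1 gives the claim.

*Step 3: double counting.* Given $(s,c)$, call $(x,y)\in X$ *positive* if $\varphi(y-sx-c)=1$ and *negative* if it equals $-1$. Say that $(s,c)$ *fits* a pair if both its corners are positive. The parameters fitting a given pair form a subset of $U$ of area $4/(x_\beta-x_\alpha)\ge1/(2N)$.

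Suppose $(s,c)$ fits a pair whose upper strip is empty. Then $|sx+c-L(x)|\le1$ on $[x_\alpha,x_\beta]$. A negative point in the columns from $x_\alpha+20$ to $x_\beta-20$ would lie in the upper strip, so there is none. These columns therefore lie in a maximal interval $I$ of columns free of negative points, with $|I|\ge N/2$.

For fixed $(s,c)$ there are at most $16$ such maximal intervals. Both corners of the pair are positive points in $I$ or in the $20$ columns on either side of it. A column has at most three positive points, so there are at most $g_I+120$ candidates for each corner. Thus $(s,c)$ fits at most $16(g^*+120)^2$ of the pairs being counted.

Finally, $(s,c)$ fits no pair unless some point is positive. This happens on a subset $U'\subseteq U$ of area at most $8|X|$. The number of pairs is therefore at most
$$2N\int_{U'}16\,(g^*+120)^2=O(Nm^2|X|).\qquad∎$$

### 4.3 Proof of Theorem 1

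Fault tolerance follows from Lemmas 6 and 8. We count three kinds of edges.

*Yao edges.* There are $O(Nn)$ of them.

*Uncharged bridge edges.* Only blocks with $|X|\ge2$ contain cell pairs. By Lemma 4(a), the sum of $|X|$ over these blocks is $O(mn)$. By Lemma 9 there are $O(Nm^3n)$ exposed pairs, and each contributes at most eight uncharged edges.

*Charged bridge edges.* By Lemma 4(b), there are $O(mn)$ choices of a point $a$ and a cell $A$ in which it is charged. Fix one, and fix a halfplane $H$ with $H\cap A=\{a\}$. By Lemma 7(b), for each pair $\{A,B\}$ charging $a$, the line through the two corners makes an angle of at most $10/N$ with $\partial H$. So the corner of $B$ is within distance $120$ of a fixed line through the corner of $A$. The block has $O(N)$ such corners. Hence there are $O(Nmn)$ charges.

The total is $O(Nm^3n)$, as claimed.

*Running time.* We use the standard model for compressed quadtrees [8]. Scale and translate $P$ into $(0,1/3)^2$, which lies in one level-$0$ square of each grid. Build the three compressed quadtrees in $O(n\log n)$ time. The $O(mn)$ blocks with $|X|\geq2$ lie within $m$ levels above branching nodes. For each, list $X$ and find the exposed pairs by brute force in $N^{O(1)}$ time.

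Compute the convex hulls of all quadtree nodes bottom-up, storing them in persistent balanced trees. Each node needs at most three merges of hulls separated by a line, and each merge takes $O(\log n)$ time [12]. A bridge is found by computing common tangents and locating the ends of $J$ on the hulls, in $O(\log n)$ time plus its size. The Yao graph takes $O(n\log n)$ time per cone [5]. ∎

## 5. Local spanners for polygons

Let $C$ be a convex polygon, with $\sigma=\sigma(C)$ and $\Delta=\Delta(C)$. For a vertex $v$, let $W_v=\{\lambda(x-v):x\in C,\ \lambda\ge0\}$ be its wedge.

### 5.1 Preliminaries

**Lemma 10.**

(a) *$\sigma$ is at most the width of $C$.*

(b) *Every interior angle of $C$ is at least $1/\Delta$.*

(c) *If a convex set $Q$ of diameter less than $\sigma/3$ meets $C$, then $Q\cap C=Q\cap(v+W_v)$ for some vertex $v$.*

*Proof.* (a) Place $C$ in a horizontal strip of minimum width. If some vertex is neither leftmost nor rightmost, the vertical chord from it ends on a non-incident edge. Otherwise $C$ has a vertical edge, and $\sigma$ is at most the length of any edge.

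(b) Let $v$ have angle $\omega$ and neighbours $w,w'$, with $|vw|\le|vw'|$. Rotating $w$ about $v$ onto the edge $vw'$ shows that $\sigma\le\omega|vw|\le\omega\operatorname{diam}C$.

(c) Disjoint edges are at distance at least $\sigma$, so the edges meeting $Q$ are pairwise adjacent. They cannot be all three edges of a triangle. Indeed, a point of $Q\cap C$ would have a barycentric coordinate at least $1/3$, and by (a) it would be at distance at least $\sigma/3$ from one edge. Hence some vertex $v$ is incident with all edges that meet $Q$.

Let $x\in Q\setminus C$. The segment from a point of $Q\cap C$ to $x$ leaves $C$ through an edge whose halfplane excludes $x$. That edge meets $Q$, so it is incident with $v$. Thus $x\notin v+W_v$. Since $C\subseteq v+W_v$, the claim follows. ∎

We also use a standard fact about Delaunay graphs; see [6] and [3, §3.1].

**Fact 11.** *Every finite set $Z\subset\mathbb R^2$ has a graph with at most $3|Z|$ edges in which every homothet of $C$ that meets $Z$ induces a connected subgraph.*

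In general position this is the $C$-Delaunay graph, which is planar. To remove that assumption, choose one homothet for each subset of $Z$ that homothets cut out. Enlarge each slightly so that its boundary avoids $Z$. All these subsets persist when $C$ is perturbed to a smooth strictly convex body and $Z$ is perturbed into general position.

**Grouping the wedges.** Put $\delta=1/(3\Delta)$. We assign a direction to each vertex of $C$. At most three vertices have angle less than $\pi/2$, and each of these gets its angle bisector. Every other vertex gets a multiple of $\pi/4$ nearest to its bisector. By Lemma 10(b) and $\delta<\pi/8$, the wedge $W_v$ contains all directions within angle $\delta$ of the assigned one.

For each of the at most $11$ assigned directions, form the *wedge family* $\mathcal H$ of all translates of the wedges assigned to it. A wedge family has the following two properties.

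**(W1)** *If $H\in\mathcal H$ meets a finite set $S$, it contains an $\mathcal H$-extreme point of $S$.*

To see this, let $H$ be a translate of $W_v$, and take a linear function that is positive on $W_v\setminus\{0\}$. If $p$ maximizes it on $H\cap S$, then $p+W_v\subseteq H$ meets $S$ only in $p$.

**(W2)** *Rotate so that the direction of $\mathcal H$ points up. Then each $H\in\mathcal H$ has the form $\{y\ge f_H(x)\}$, and $f_H-f_{H'}$ is monotone for all $H,H'\in\mathcal H$.*

Indeed, $W_v=\{y\ge\max(s_v^-x,s_v^+x)\}$, where $[s_v^-,s_v^+]$ is the set of slopes of lines supporting $C$ from below at $v$. For distinct vertices these intervals have disjoint interiors. So all slopes of one function are at most all slopes of the other, and the difference is monotone. For the same vertex, we have two translates of one convex function, and their difference is also monotone.

Property (W2) is a form of the ABA-free condition of Keszegh and Pálvölgyi [9].

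### 5.2 The upper bound in Theorem 2

Let $k=\lceil\log_2\Delta\rceil$ and fix a cell pair $\{A,B\}$. A *subcell* of $A$ is a cell $S$ with $S^{(k)}=A$. Its square has diameter at most $\sqrt2/\Delta$.

For each subcell $S$ and wedge family $\mathcal H$, choose an inclusion-minimal set $T=T(S,\mathcal H,B)$ such that

- all points of $T$ are $\mathcal H$-extreme in $S$, and
- $T$ meets every member of $\mathcal H$ that meets both $S$ and $B$.

Such a set exists by (W1).

**Lemma 12.** *At most two points of $T$ are $\mathcal H$-extreme in $S\cup B$.*

*Proof.* Assume $|T|\ge3$, and use the coordinates of (W2). By minimality, each $p\in T$ has a witness $H_p\in\mathcal H$ with $H_p\cap T=\{p\}$ that contains a point $q_p\in B$.

First suppose that the abscissa of some $q_p$ lies between the least and greatest abscissas of $S$. Each vector $q_p-z$ with $z\in S$ then has horizontal component at most $\sqrt2/\Delta$ in absolute value, and length at least $127$. So these vectors are within angle $\delta$ of vertical. Since $\operatorname{diam}S\le\sqrt2$, they all point up or all point down. If they point down, then $S\subseteq H_p$, a contradiction. If they point up, every member of $\mathcal H$ that meets $S$ contains $q_p$. Then no point of $T$ is extreme in $S\cup B$, and we are done.

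Otherwise every $q_p$ lies strictly to the right or strictly to the left of all of $S$. Call $p$ *right* or *left* accordingly. Let $p\ne p'$ be right points with $x_p\le x_{p'}$. Suppose some $H\in\mathcal H$ meets $S\cup B$ exactly in $p'$. Then
$$p\in H_p\setminus H,\qquad p'\in H\setminus H_p,\qquad q_p\in H_p\setminus H.$$
So $f_H-f_{H_p}$ has signs $+,-,+$ at $x_p\le x_{p'}<x_{q_p}$, contradicting (W2). Thus at most one right point is extreme in $S\cup B$. By symmetry, so is at most one left point. ∎

**Construction.** Let $A'$ be the union of the sets $T(S,\mathcal H,B)$ over all subcells $S$ of $A$ and all wedge families. Define $B'$ symmetrically. Add to $G$ the graph of Fact 11 on $A'\cup B'$. Do this for every cell pair.

**Stretch.** Let a homothet $R$ meet both $A$ and $B$, and let $S$ be a subcell of $A$ that it meets. We have
$$\sigma(R)\ge(N-1)/\Delta>3\sqrt2/\Delta.$$
Apply Lemma 10(c) to $R$ and the square of $S$. It gives a member $H\supseteq R$ of some wedge family $\mathcal H$ with $H\cap S=R\cap S$. Since $H$ meets $S$ and $B$, it contains a point of $T(S,\mathcal H,B)$. That point lies in $R$.

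So $R$ meets $A'$, and likewise it meets $B'$. By Fact 11, $G[R]$ contains an edge between $A'$ and $B'$. This is (J1), so $G$ is a $C$-local $(1+\varepsilon)$-spanner.

**Size.** Let $D(S,\mathcal H)$ count the points that are $\mathcal H$-extreme in $S$ but not in $S^{(k+m)}$. The cell $S^{(k+m)}$ is the block of the pair, so it contains $S\cup B$. Lemma 12 gives
$$|T(S,\mathcal H,B)|\le2+D(S,\mathcal H).$$
Apply both parts of Lemma 4 with $\ell=k+m$. The right side sums to $O((k+m)n)$ over all wedge families and all subcells that occur. Each subcell occurs for at most $64N^2$ cell pairs. Hence $G$ has
$$O\big(N^2(k+m)n\big)=O\big(\varepsilon^{-2}n\log(2\Delta/\varepsilon)\big)$$
edges. Together with the trivial bound $\binom n2$, this proves the upper bounds in Theorem 2. ∎

## 6. Lower bounds

We extend the constructions of Ashur and Har-Peled [3] for disks and thin triangles to all convex bodies.

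**Lemma 13.** *Let $C$ be a planar convex body, let $t\ge1$, and let $1\le k<n$ be an integer with $(4t)^{k-1}<\Delta(C)/2$. Then $E_C(n,t)\ge k(n-k)$.*

*Proof.* We place the origin at a point of $C$, chosen below, at which some line $\ell$ satisfies $\ell\cap C=\{0\}$. Such a point is called an exposed point of $C$.

Let $\Gamma$ be the set of points where the rays from $0$ through the interior of $C$ leave $C$. It is an open arc of $\partial C$. The rest of $\partial C$ consists of two possibly degenerate segments from $0$ to the ends of this arc. Thus the closure of $\Gamma$ contains every extreme point of $C$ other than $0$. In particular it contains a point at distance at least $\operatorname{diam}(C)/2$ from $0$. If $C$ is a polygon, it contains every edge not incident with $0$.

If $C$ is a polygon, choose the origin to be a vertex attaining $\sigma(C)$. Then $|x|$ takes every value in $(\sigma(C),\operatorname{diam}(C)/2)$ on $\Gamma$.

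Otherwise $C$ has infinitely many exposed points, since by Straszewicz's theorem it is their closed convex hull. So for any $\rho>0$ we can choose the origin within distance $\rho$ of another exposed point. Then $|x|$ takes every value in $(\rho,\operatorname{diam}(C)/2)$ on $\Gamma$.

In both cases we obtain $x_1,\dots,x_k\in\Gamma$ with $|x_{j+1}|=4t|x_j|$. Choose
$$2>\lambda_1>\mu_1>\lambda_2>\mu_2>\dots>\lambda_k>\mu_k>1$$
and put $q_j=\mu_jx_j$. Then
$$q_j\in\operatorname{int}(\lambda_jC),\qquad q_h\notin\lambda_jC\ \ (h<j),\qquad|q_h|>2t|q_j|\ \ (h>j).$$

Take distinct points $p_1,\dots,p_{n-k}$ on $\ell$, and let $P$ consist of all $p_i$ and $q_j$. The homothet $R_{ij}=p_i+\lambda_jC$ meets $\ell$ only in $p_i$. If the $p_i$ are sufficiently close to $0$, then $R_{ij}$ contains $q_j$ and no $q_h$ with $h<j$, and
$$|p_iq_h|>t|p_iq_j|\qquad(h>j).\tag{2}$$
So the only possible path from $p_i$ to $q_j$ in $R_{ij}$ of length at most $t|p_iq_j|$ is the direct edge. All $k(n-k)$ edges $p_iq_j$ are forced. ∎

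**The lower bound in Theorem 2.** If $\Delta(C)\le2$, use the trivial bound $n-1$. Otherwise apply Lemma 13 with
$$k=\min\big\{\lfloor n/2\rfloor,\ \lceil\log_{4t}(\Delta(C)/2)\rceil\big\}.$$
This completes the proof of Theorem 2. ∎

**Proof of Theorem 3.** Let $\Pi$ be a plane through the interior of $C$. Every homothet of $C\cap\Pi$ within $\Pi$ is the section of a homothet of $C$. By Lemma 13 with $k=\lfloor n/2\rfloor$, it suffices to find planar sections with infinite or arbitrarily large $\Delta$. Passing to a section, we may assume $d=3$.

If some planar section is not a polygon, we are done. Otherwise $C$ is a polytope, by Klee's theorem [10] that a convex body whose planar sections are all polygons is a polytope. Take a supporting plane that meets $C$ exactly in an edge, and translate it slightly into $C$. As the translation tends to zero, the widths of the sections tend to zero while their diameters stay bounded below. By Lemma 10(a), their values of $\Delta$ tend to infinity.

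For convex faults, take the set of Lemma 13 for a disk, with $k=\lfloor n/2\rfloor$. Lift it to $\mathbb R^3\subseteq\mathbb R^d$ by
$$(x,y)\mapsto\big(x,\ y,\ \eta(x^2+y^2)\big).$$
For small $\eta>0$, the strict inequalities (2) persist. The lifted points of each disk $R_{ij}$ are cut out by a closed halfspace. Its complement is a convex fault that forces the edge $p_iq_j$. ∎

## 7. Concluding remarks

By Theorem 3, the linear bound for convex faults does not extend beyond the plane. It also does not extend to two simultaneous convex faults. If no three points are collinear, deleting the two open halfplanes bounded by the line $pq$ forces the edge $pq$.

We leave open whether the factor $\log^3(2/\varepsilon)$ in Theorem 1 can be removed, and what the optimal dependence on $\varepsilon$ is in Theorem 2.

## References

1. M. A. Abam, M. de Berg, M. Farshi, J. Gudmundsson. Region-fault tolerant geometric spanners. *Discrete Comput. Geom.* 41 (2009), 556–582. Preliminary version in SODA 2007.
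2. M. A. Abam, M. S. Borouny. Local geometric spanners. *Algorithmica* 83 (2021).
3. S. Ashur, S. Har-Peled. Local spanners revisited. arXiv:2201.01715. Also in SWAT 2024, LIPIcs 294, 2:1–2:15.
4. T. M. Chan. Approximate nearest neighbor queries revisited. *Discrete Comput. Geom.* 20 (1998).
5. M. S. Chang, N.-F. Huang, C.-Y. Tang. An optimal algorithm for constructing oriented Voronoi diagrams and geographic neighborhood graphs. *Inform. Process. Lett.* 35 (1990).
6. L. P. Chew, R. L. Drysdale. Voronoi diagrams based on convex distance functions. SoCG 1985.
7. L. Guth, N. Solomon, H. Wang. Incidence estimates for well spaced tubes. *Geom. Funct. Anal.* 29 (2019).
8. S. Har-Peled. *Geometric Approximation Algorithms.* AMS, 2011.
9. B. Keszegh, D. Pálvölgyi. An abstract approach to polychromatic coloring: shallow hitting sets in ABA-free hypergraphs and pseudohalfplanes. *J. Comput. Geom.* 10 (2019).
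10. V. Klee. Some characterizations of convex polyhedra. *Acta Math.* 102 (1959).
11. H. Le, S. Solomon. Truly optimal Euclidean spanners. FOCS 2019; arXiv:1904.12042.
12. M. H. Overmars, J. van Leeuwen. Maintenance of configurations in the plane. *J. Comput. System Sci.* 23 (1981).
13. A. C. Yao. On constructing minimum spanning trees in $k$-dimensional spaces and related problems. *SIAM J. Comput.* 11 (1982).
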